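\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\def\C{{\mathbb C}}
\def\sg{\mathfrak S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Specht modules with distinct parts]{A sum-of-squares proof of the
presentation for Specht modules with distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedmann, Hanlon and Wachs showed that, when the conjugate of $\lambda$ has
distinct parts, the Garnir relations that exchange a whole column suffice to
present the Specht module $S^\lambda$. We deduce their theorem from one
sum-of-squares identity, without decomposing any representation or computing any
eigenvalue. We also show that the converse stated in their paper fails for
$\lambda=(3,2)$, and we determine all shapes for which the presentation holds.
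\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every complex irreducible representation of the symmetric group $\sg_n$ is a
Specht module $S^\lambda$, for some partition $\lambda$ of $n$. Such a module can
be described by generators, the column tabloids, and relations, the Garnir
relations. Our subject is how many of these relations are needed.

Suppose that the diagram of $\lambda$ has $r$ columns, of lengths
$l_1\ge\dots\ge l_r$, so that the conjugate partition is
$\lambda^*=(l_1,\dots,l_r)$. Write $\mathcal T_\lambda$ for the set of
{\em tableaux} of shape $\lambda$, that is, bijective fillings of the diagram by
$[n]:=\{1,\dots,n\}$. The $\sg_n$-module $M^\lambda$ has one generator $\bar t$,
called a {\em column tabloid}, for each $t\in\mathcal T_\lambda$, and the
relations $\bar s=-\bar t$ whenever $s$ and $t$ differ by a transposition within
a column. A tableau is {\em column strict} when its columns increase downward,
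and the tabloids of these tableaux form a basis of $M^\lambda$.

For $t\in\mathcal T_\lambda$, $1\le c<r$ and $1\le k\le l_{c+1}$, the
{\em Garnir relation} $g^t_{c,k}$ is the element $\bar t-\sum\bar s$ of
$M^\lambda$. The sum has one term for each choice of $k$ entries in column $c$ of
$t$. To form $s$, exchange the chosen entries with the top $k$ entries of column
$c+1$, keeping both sets in their vertical order.

\vspace{.1in}\noindent{\bf Example:}
\ytableausetup{smalltableaux,centertableaux}
If $t=\ytableaushort{14,25,3}$\,, then
\[
g^t_{1,2}=\overline{\ytableaushort{14,25,3}}
\;-\;\overline{\ytableaushort{41,52,3}}
\;-\;\overline{\ytableaushort{41,23,5}}
\;-\;\overline{\ytableaushort{12,43,5}}\;.
\]
\vspace{.05in}

Let $G^\lambda$ be the span of all the Garnir relations. The only result from
representation theory that we assume is the classical isomorphism of
$\sg_n$-modules
\begin{equation}\label{fulton}
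M^\lambda/G^\lambda\cong S^\lambda
\end{equation}
from Fulton's book \cite[Section 7.4]{Fu}. Let $G^{\lambda,\max}$ be the span of
the {\em maximal} relations $g^t_{c,l_{c+1}}$, in which all of column $c+1$ is
exchanged. We give a new proof of the following result.

\begin{theorem}[Friedmann, Hanlon and Wachs {\cite[Theorem 1.1]{FHW}}]\label{main}
If the parts of $\lambda^*$ are distinct, then
\begin{equation}\label{maineq}
M^\lambda/G^{\lambda,\max}\cong S^\lambda
\end{equation}
as $\sg_n$-modules. Moreover, the maximal relations with $t$ column strict
already span $G^{\lambda,\max}$.
\end{theorem}

The staircase case arose in the work of Friedmann, Hanlon, Stanley and Wachs
\cite{FHSW} on Filippov algebras. The proof in \cite{FHW} treats the maximal
relations of a two-column shape as a linear operator, decomposes $M^\lambda$ by
Pieri's rule, and uses Young symmetrizers to find the eigenvalue on each summand.
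Maliakas, Metzaki and Stergiopoulou \cite{MMS} gave another proof, for any fixed
number of exchanges, by computing with the irreducible summands of a tensor
product of two exterior powers. Linear operators on column tabloids also lead to
the presentations by sums of Garnir relations in \cite{BF,Fr}.

We keep from \cite{FHW} the reduction to two adjacent columns, and replace the
rest by a count of subsets. For a linear functional that vanishes on the maximal
relations, this count shows that a certain sum of squares is zero, and among the
squares are the values of the functional on the relations with $k=1$. The count
is an instance of the calculus of inclusion and disjointness matrices familiar
from the work of Wilson \cite{Wi}; see also \cite{GGM}. What is new here is the
use of its positivity to compare Garnir relations.

Section~\ref{proofsec} contains the whole proof of Theorem~\ref{main}, in the
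stronger form in which $\lambda^*$ may repeat the part $1$.
Section~\ref{convsec} is not needed for that proof. There we give a
counterexample to the converse stated in \cite[Theorem 2.1]{FHW}, and prove a
necessary and sufficient condition for (\ref{maineq}).

\section{The proof of Theorem~\ref{main}: a sum of squares}\label{proofsec}

The next statement contains Theorem~\ref{main}, and also the direct part of
\cite[Theorem 2.1]{FHW}, where the hypothesis is phrased in terms of rows.

\begin{theorem}\label{main2}
Suppose that no part of $\lambda^*$ greater than $1$ is repeated. Then
$G^{\lambda,\max}=G^\lambda$, and hence (\ref{maineq}) holds. Moreover, the
maximal relations with $t$ column strict span $G^{\lambda,\max}$.
\end{theorem}

We begin with a standard change of signs. Let $\sgn(t)$ be the sign of the
permutation obtained by reading down the columns of $t$, from left to right.
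Transposing any two entries of $t$ negates $\sgn(t)$. So the vector
$\sgn(t)\bar t$ depends only on the {\em sets} of entries in the columns of $t$,
and these vectors form a basis of $M^\lambda$.

Fix $c$, and fix the set of entries of each column other than $c$ and $c+1$. Put
$m:=l_{c+1}$ and $p:=l_c-l_{c+1}$, and let $\Omega$ be the set of the remaining
$2m+p$ entries. The letters $B$, $X$ and $X'$ will always denote $m$-subsets of
$\Omega$. Let $v_B$ be the basis vector with $B$ in column $c+1$ and
$\Omega\setminus B$ in column $c$.

Suppose that $\sgn(t)\bar t=v_B$, and let $Y\subseteq B$ consist of the top $k$
entries of column $c+1$ of $t$. An exchange of $k$ entries is a product of $k$
transpositions, so
\begin{equation}\label{garnir}
\sgn(t)\,g^t_{c,k}=v_B-(-1)^k\sum_{X:\,X\cap B=B\setminus Y}v_X .
\end{equation}
Every pair $\emptyset\ne Y\subseteq B$ occurs for some $t$, and the maximal
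relations are those with $Y=B$. In the example of Section~\ref{intro}, the right
side is $v_{\{4,5\}}-v_{\{1,2\}}-v_{\{1,3\}}-v_{\{2,3\}}$.

Given a linear functional $f$ on $M^\lambda$, write $f(X):=f(v_X)$, and for
$C\subseteq\Omega$ set
\[
F(C):=\sum_{X\supseteq C}f(X).
\]
In particular $F(B)=f(B)$. Our first lemma is the known fact that the relations
with $k=1$ imply the others \cite[p.~102]{Fu}. We include the short proof.

\begin{lemma}\label{minlem}
The functional $f$ vanishes on all the elements (\ref{garnir}) if and only if
$F(C)=0$ for every $(m-1)$-subset $C$ of $\Omega$.
\end{lemma}

\begin{proof}
When $k=1$, the value of $f$ on (\ref{garnir}) is $F(B\setminus Y)$, which gives
one direction. For the other, note that if $|C|\le j\le m$ then
\begin{equation}\label{average}
\sum_{D\supseteq C,\ |D|=j}F(D)=\binom{m-|C|}{j-|C|}F(C).
\end{equation}
So if $F$ vanishes on the sets of size $m-1$, it vanishes on all smaller sets.
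By inclusion--exclusion,
\begin{equation}\label{sieve}
\sum_{X:\,X\cap B=B\setminus Y}f(X)
=\sum_{Z\subseteq Y}(-1)^{|Z|}F\bigl((B\setminus Y)\cup Z\bigr).
\end{equation}
Only the term $Z=Y$ survives on the right, and it equals $(-1)^kf(B)$. Thus $f$
vanishes on (\ref{garnir}).
\end{proof}

\begin{lemma}\label{soslem}
For every function $f$ on the $m$-subsets of $\Omega$,
\begin{equation}\label{sos}
\sum_B\Bigl|\sum_{X:\,X\cap B=\emptyset}f(X)\Bigr|^2
=\sum_{C\subseteq\Omega,\ |C|\le m}\binom{p}{m-|C|}\,|F(C)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We compare the coefficients of $f(X)\overline{f(X')}$. Let $a=|X\cap X'|$, so
that $p+a$ elements of $\Omega$ lie outside $X\cup X'$. On the left, the
coefficient is the number of sets $B$ that avoid $X\cup X'$, namely
$\binom{p+a}{m}$. On the right it is
$\sum_{C\subseteq X\cap X'}\binom{p}{m-|C|}=\sum_j\binom aj\binom p{m-j}$.
The two agree by Vandermonde's identity.
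\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $G^{\lambda,\max}\subseteq G^\lambda$, it is enough to show that a
functional $f$ vanishing on the maximal relations vanishes on all the elements
(\ref{garnir}). If $m=1$, each of these elements is maximal. Otherwise $p\ge1$ by
hypothesis. The maximal relations say that
\[
\sum_{X:\,X\cap B=\emptyset}f(X)=(-1)^mf(B)\qquad\text{for all }B.
\]
Hence the left side of (\ref{sos}) is $\sum_B|f(B)|^2$, which is exactly the
contribution of the sets with $|C|=m$ to the right side. The other terms on the
right are nonnegative, so they are all zero. In particular $p\,|F(C)|^2=0$
whenever $|C|=m-1$, and Lemma~\ref{minlem} applies. This proves
$G^{\lambda,\max}=G^\lambda$, and (\ref{maineq}) follows from (\ref{fulton}).

Finally, when $Y=B$ the right side of (\ref{garnir}) depends only on the sets of
entries in the columns of $t$. So sorting the columns of $t$ changes a maximal
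relation at most by a sign.
\end{proof}

\section{The converse: shapes with repeated columns}\label{convsec}

Theorem 2.1 of \cite{FHW} also asserts that (\ref{maineq}) fails whenever
$\lambda^*$ repeats a part greater than $1$. This is correct for two columns
\cite[Theorem 2.3]{FHW}. However, the passage to general shapes treats the sum
over $c$ of the spaces of relations as a direct sum, which it need not be. That
does no harm to the direct implication, but the converse is false.

\vspace{.1in}\noindent{\bf Example:}
Let $\lambda=(3,2)$, so that $\lambda^*=(2,2,1)$. Index the basis vectors
$v_{A,B}$ of $M^\lambda$ by the disjoint $2$-subsets $A,B$ of $[5]$ that fill the
first two columns. By (\ref{garnir}), the maximal relations are
$v_{A,B}-v_{B,A}$ for $c=1$ and $\sum_Bv_{A,B}$ for $c=2$. Thus
$M^\lambda/G^{\lambda,\max}$ is the space with basis the $15$ edges of the
Petersen graph, modulo the sum of the edges at each of the $10$ vertices. In a
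linear dependence among these sums, adjacent vertices would have opposite
coefficients. The graph is connected and has a $5$-cycle, so the sums are
independent. The quotient therefore has dimension $5=\dim S^{(3,2)}$. It maps
onto $S^{(3,2)}$ by (\ref{fulton}), so (\ref{maineq}) holds.
\vspace{.1in}

The exact condition is as follows. For two columns it reduces to
\cite[Theorem 2.3]{FHW}.

\begin{theorem}\label{exact}
The isomorphism (\ref{maineq}) holds if and only if, for every repeated part
$m\ge2$ of $\lambda^*$, at least one of $m-1$ and $m+1$ is also a part of
$\lambda^*$.
\end{theorem}

By (\ref{fulton}) and a comparison of dimensions, (\ref{maineq}) is equivalent to
$G^{\lambda,\max}=G^\lambda$. To handle several columns at once, we regard
functionals as tensors. Give $(\C^r)^{\otimes n}$ the orthonormal basis
$e_{w_1}\otimes\dots\otimes e_{w_n}$, where $w\in[r]^n$. Such a basis tensor has
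{\em weight} $\mu$ if each $c$ occurs $\mu_c$ times in $w$. We identify a
functional $f$ on $M^\lambda$ with the tensor of weight $\lambda^*$ whose
coefficient at $w$ is $f(\sgn(t)\bar t)$, where $t$ has each $x\in[n]$ in column
$w_x$.

Let $E_{a,b}$ be the sum, over the $n$ tensor factors, of the matrix unit that
sends $e_b$ to $e_a$. These operators satisfy the same commutation relations as
the matrix units. The adjoint of $E_{a,b}$ is $E_{b,a}$, and $E_{a,a}$ acts on
tensors of weight $\mu$ as the scalar $\mu_a$. Write $E_c:=E_{c,c+1}$, and let
$s_c$ interchange $e_c$ and $e_{c+1}$ in every factor.

In the notation of Section~\ref{proofsec}, the coefficients of $E_c^qf$ are the
numbers $q!\,F(C)$ with $|C|=l_{c+1}-q$, taken over all fillings of the other
columns. Lemma~\ref{minlem}, the proof of Theorem~\ref{main2} (which treats each
$c$ separately), and (\ref{garnir}) now give, respectively, the following facts.
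\begin{enumerate}
\item[(a)] The functional $f$ vanishes on $g^t_{c,k}$ for all $t$ and $k$ if and
only if $E_cf=0$.
\item[(b)] If $l_c>l_{c+1}$ or $l_{c+1}=1$, and $f$ vanishes on the maximal
relations for $c$, then $E_cf=0$.
\item[(c)] If $l_c=l_{c+1}=m$, then $f$ vanishes on the maximal relations for $c$
if and only if $s_cf=(-1)^mf$.
\end{enumerate}

\begin{lemma}\label{squarelem}
Suppose that $l_c=l_{c+1}=m\ge2$. If $s_cf=(-1)^mf$ and $E_c^2f=0$, then
$E_cf=0$.
\end{lemma}

\begin{proof}
The function $F$ vanishes on sets of size $m-2$, and so by (\ref{average}) on all
smaller sets. Since $p=0$, equation (\ref{sieve}) with $Y=B$ becomes
\[
(-1)^mf(\Omega\setminus B)=f(B)-\sum_{C\subset B,\ |C|=m-1}F(C).
\]
The left side equals $f(B)$ by hypothesis, so the last sum is zero. Multiplying
that sum by $\overline{f(B)}$ and summing over $B$ gives
$\sum_{|C|=m-1}|F(C)|^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
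Assume first that the condition holds, and let $f$ vanish on $G^{\lambda,\max}$.
By (a) and (b), it remains to show that $E_cf=0$ for $i\le c<j$, where
$i,\dots,j$ are all the columns of some repeated length $m\ge2$. By (c), the
group generated by $s_i,\dots,s_{j-1}$ fixes $f$ up to sign. The operators
$E_i,\dots,E_{j-1}$ are conjugate under this group, so one value of $c$ will
suffice.

If $l_{j+1}=m-1$, take $c=j-1$ and $b=j$. Otherwise $l_{i-1}=m+1$, and we take
$c=i$ and $b=i-1$. In both cases $E_bf=0$ by (b). Hence $f$ is also killed by
$Q:=s_cE_bs_c$, which is $E_{j-1,j+1}$ in the first case and $E_{i-1,i+1}$ in the
second. We have $[E_b,E_c]=\pm Q$ and $[Q,E_c]=0$, so the tensor $h:=E_c^2f$
satisfies
\[
E_bh=E_c^2E_bf\pm2E_cQf=0.
\]
It has weight $\mu$ with $(\mu_b,\mu_{b+1})$ equal to $(m-2,m-1)$ or $(m+1,m+2)$.
The usual $\mathfrak{sl}_2$ computation then gives
\[
\|E_{b+1,b}h\|^2=\bigl\langle[E_b,E_{b+1,b}]h,h\bigr\rangle
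=(\mu_b-\mu_{b+1})\|h\|^2=-\|h\|^2 .
\]
Therefore $h=0$, and $E_cf=0$ by Lemma~\ref{squarelem}.

Now assume that the condition fails. Let $i,\dots,j$, with $i<j$, be the columns
of length $m\ge2$, where no column has length $m\pm1$. In terms of row lengths,
padded with zeros, this says that $\lambda_{m-1}=\lambda_m=j$ and
$\lambda_{m+1}=\lambda_{m+2}=i-1$. For $I\subseteq[r]$, let $e_I$ be the
alternating tensor $\bigwedge_{a\in I}e_a$, with its factors in increasing order
and with $e_\emptyset=1$. Then $E_ce_I=0$ unless $c+1\in I$ and $c\notin I$, in
which case $E_c$ replaces $c+1$ by $c$ in $I$.

Let $u$ be the tensor product of the $e_{[\lambda_q]}$ over all rows $q$ other
than $m-1,m,m+1,m+2$. For $i\le a\le j$, put $\alpha_a:=e_{[j]\setminus\{a\}}$
and $\beta_a:=e_{[i-1]\cup\{a\}}$, and define
\[
f:=u\otimes\sum_{a=i}^{j}\alpha_a\otimes\alpha_a\otimes\beta_a\otimes\beta_a .
\]
This tensor has weight $\lambda^*$, because $\alpha_a\otimes\beta_a$ has the same
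weight as $e_{[j]}\otimes e_{[i-1]}$.

Every $E_c$ kills $u$. If $c<i$ or $c\ge j$, then $E_c$ also kills each
$\alpha_a$ and $\beta_a$, so $E_cf=0$. If $i\le c<j$, then $s_c$ permutes the
terms of the sum over $a$, since any sign that arises does so twice. It negates
the $m-2$ factors of $u$ with $q\le m-2$ and fixes the others, so
$s_cf=(-1)^mf$. By (a) and (c), $f$ vanishes on $G^{\lambda,\max}$. On the other
hand,
\begin{align*}
E_if={}&u\otimes(\alpha_{i+1}\otimes\alpha_i+\alpha_i\otimes\alpha_{i+1})
\otimes\beta_i\otimes\beta_i\\
&+u\otimes\alpha_{i+1}\otimes\alpha_{i+1}
\otimes(\beta_i\otimes\beta_{i+1}+\beta_{i+1}\otimes\beta_i).
\end{align*}
This is nonzero, as the $\alpha_a$ are linearly independent and so are the
$\beta_a$. By (a), $f$ does not vanish on $G^\lambda$, and therefore
$G^{\lambda,\max}\ne G^\lambda$.
\end{proof}

\vspace{.1in}\noindent{\it Final Remarks.}
The equality $G^{\lambda,\max}=G^\lambda$ is a statement about the ranks of two
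integer matrices. So, although we used positivity, Theorems~\ref{main2}
and~\ref{exact} hold over every field of characteristic $0$.

The argument of Section~\ref{proofsec} also proves \cite[Theorem 1.4]{MMS}. That
theorem says that for each $c$ one may keep the Garnir relations for a single
value of $k$, provided that $k=1$ or $k<l_c$. The case $k=1$ is contained in
Lemma~\ref{minlem} and its proof. If $k<l_c$, fix an $(m-k)$-subset $D$ of
$\Omega$. The relations (\ref{garnir}) with $B\setminus Y=D$ are the maximal
relations for the function $Y\mapsto f(D\cup Y)$ on the $k$-subsets of
$\Omega\setminus D$, a set of size $2k+(l_c-k)$. Lemma~\ref{soslem}, with $k$ and
$l_c-k$ in place of $m$ and $p$, gives $F(C)=0$ for all $(m-1)$-sets
$C\supseteq D$. Now let $D$ vary and apply Lemma~\ref{minlem}.

Lastly, (\ref{garnir}) identifies the operator of \cite{FHW} with $I-(-1)^mK$,
where $K$ is the adjacency matrix of the Kneser graph on the $m$-subsets of
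$\Omega$. The eigenvalues found in \cite{FHW} thus correspond to the eigenvalues
$(-1)^i\binom{m+p-i}{m-i}$ of $K$, which were computed by Lov\'asz \cite{Lo}.
Lemma~\ref{soslem} avoids that computation by writing $K^2-I$ as a sum of
positive semidefinite matrices.

\end{document}
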